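# Quiver tensor products on toric varieties by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Nolan showed that, on a smooth complete toric variety of Bondal–Ruan type, push–pull along the closure of the graph of torus multiplication is the vertexwise tensor product of quiver representations. They also identified this product with the tensor product of constructible sheaves on a real torus. We give a short proof, valid over any field, consisting of two Čech computations and one induction over strata. The constructible statement needs a correction of variance. We prove the corrected statement and determine exactly when the uncorrected one holds.

## 1. The theorem

Let $X$ be a smooth complete toric variety over a field $k$, with torus $T$, character lattice $M$ and fan $\Sigma$ in $N_{\mathbb R}$. Let $R$ be the set of primitive ray generators, and put $V=M_{\mathbb R}$ and $U_\tau=\operatorname{Spec}k[M\cap\tau^\vee]$. Derived categories are stable $\infty$-categories, and functors between them are derived and $k$-linear.

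**The quiver.** For $\theta\in V$ let
$$L_\theta=\mathcal O_X\Big(-\sum_{u\in R}\lceil\langle\theta,u\rangle\rceil D_u\Big)\subset k(X),\qquad\text{so that}\qquad \Gamma(U_\tau,L_\theta)=k[M\cap(\theta+\tau^\vee)].$$
The finitely many isomorphism classes of the $L_\theta$ form the *Bondal–Thomsen collection* $\Theta$. The variety $X$ is of *Bondal–Ruan type* if $\Theta$ generates $\operatorname{Perf}X$ and
$$\operatorname{Ext}^i(L_\theta,L_{\theta'})=0\qquad\text{for all }i>0\text{ and }\theta,\theta'\in V.$$

Let $P$ be the set of subsheaves $L_\theta\subset k(X)$, ordered by inclusion. The group $M$ acts on $P$ by $\chi^mL_\theta=L_{\theta+m}$. Let $Q$ be the action category: its objects are the elements of $P$, and its arrows $L\to L'$ are the $m\in M$ with $\chi^mL\subset L'$. These arrows are the monomial basis of $\operatorname{Hom}(L,L')$, so $Q$ is equivalent to the quiver with relations $\mathsf Q_\Theta$ of [IN]. Define
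$$\Phi:\operatorname{QC}(X)\to\operatorname{Fun}(Q,D(k)),\qquad \Phi(F)(L)=R\Gamma(X,F\otimes L).$$
Functor categories carry the objectwise tensor product.

**The correspondence.** Let $Z\subset X^2\times X$ be the closure of the graph of multiplication $T^2\to T$, with projections $p:Z\to X^2$ and $q:Z\to X$. Put
$$F\star G=q_*p^*(F\boxtimes G).$$

**The stratifications.** The hyperplanes $\langle\theta,u\rangle=n$, for $u\in R$ and $n\in\mathbb Z$, cut $V$ into bounded, relatively open cells $e$. On each cell, $L_\theta$ has a constant value $L_e$. Each point $y\in V$ lies in a unique open simplex of the barycentric subdivision, given by a chain of cells $e_0<\dots<e_r$. Set
$$s(y)=L_{e_r}=L_y,\qquad s^\dagger(y)=L_{e_0}.$$
The fibres of $s$ form Bondal's stratification $S$. The fibres of $s^\dagger$ form the *dual stratification* $S^\dagger$, in which each cell is replaced by its dual cell. Both depend only on the fan and descend to $\mathbb T=V/M$.

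Write $\operatorname{Sh}_S(\mathbb T)$ and $\operatorname{Sh}_{S^\dagger}(\mathbb T)$ for the categories of complexes of sheaves of $k$-vector spaces that are locally constant on the strata. The superscript "perf" means that the stalks are perfect.

**Theorem.** *Let $X$ be of Bondal–Ruan type.*

**(A)** *The operation $\star$ extends to a symmetric monoidal structure on $\operatorname{QC}(X)$ and on $\operatorname{Perf}X$. The functor $\Phi$ gives symmetric monoidal equivalences of these categories with $\operatorname{Fun}(Q,D(k))$ and $\operatorname{Fun}(Q,\operatorname{Perf}k)$ respectively.*

**(B)** *There are symmetric monoidal equivalences*
$$\operatorname{Fun}(Q,D(k))\simeq\operatorname{Sh}_{S^\dagger}(\mathbb T),\qquad \operatorname{Fun}(Q^{\rm op},D(k))\simeq\operatorname{Sh}_{S}(\mathbb T),$$
*which identify values with stalks.*

*Consequently there are symmetric monoidal equivalences*
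$$(\operatorname{Perf}X,\star)\simeq(\operatorname{Fun}(Q,\operatorname{Perf}k),\otimes)\simeq(\operatorname{Sh}^{\rm perf}_{S^\dagger}(\mathbb T),\otimes)\simeq(\operatorname{Sh}^{\rm perf}_{S}(\mathbb T),\otimes)^{\rm op}.\tag{1}$$

### Previous work

Apart from the correction described below, this is the main theorem of Ito and Nolan [IN, §§1, 7], who take $k$ algebraically closed of characteristic zero. Their separate theorem on projectivized algebras is not considered here.

They first construct convolution on the Cox stack using a three-functor formalism. They compare it with a quiver tensor product using Tannaka duality and moduli stacks of objects, and descend it to $X$ through a window. They identify the kernel using the Hanlon–Hicks–Lazarev resolution [HHL]. On the constructible side they use an exodromy theorem, together with the description of exit paths due to Bondal [Bo] and Favero–Huang [FH].

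Nolan's thesis [No] also goes through convolution on stacks, windows and [HHL]. Shorter proofs of the resolution theorem are given in [BE] and [BH], but they simplify only that one input.

### What is new

The proof in §§2–4 uses none of this machinery. Part (A) follows formally from the identity
$$p_*q^*L_\theta=L_\theta\boxtimes L_\theta,$$
which we prove directly on affine charts of $Z$. Part (B) follows from the convexity of the preimage under $s$ of each interval of $P$.

The correction is as follows. In [IN, §7] the constructible category is taken to be $\operatorname{Sh}_S$, up to $y\mapsto-y$, and is also written $\operatorname{Sh}_\Lambda$. The equivalence with it is stated without the "op" in (1). In §5 we show that this version holds exactly when $Q\simeq Q^{\rm op}$, and that it fails for the del Pezzo surface of degree six. Dualizing the stratification or reversing the arrows repairs it, and (1) does both.

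### Tools

Besides basic sheaf theory and tilting theory, we use three classical facts about convex sets.

- **Euler characteristic** [Ba, Theorem I.7.4]. On the span of the indicator functions of closed convex subsets of $V$, there is a linear functional taking the value $1$ on the indicator of every nonempty closed convex set.
- **Separation** [Ro, Corollary 19.3.3]. If $A,A'$ are disjoint nonempty convex polyhedra, some linear form $v$ satisfies $\sup_Av<\inf_{A'}v$.
- **Nerve theorem** [Go, II.5.2]. A finite cover of a nonempty convex set by relatively closed convex subsets has a nerve with the cohomology of a point.

Let $\sigma_1,\dots,\sigma_n$ be the maximal cones of $\Sigma$. For $\emptyset\ne I\subset\{1,\dots,n\}$ put $\sigma_I=\bigcap_{i\in I}\sigma_i$. From now on $X$ is of Bondal–Ruan type.

## 2. Rounding

**Lemma 1.** *For every $\theta\in V$ and $\sigma\in\Sigma$ there is $m\in M$ with*
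$$\langle m,u\rangle\le\lceil\langle\theta,u\rangle\rceil\quad\text{for all }u\in R,\qquad\text{with equality for }u\in R\cap\sigma.$$

This says that $L_\theta^{-1}$ is globally generated. It is the converse of Bondal's observation [Bo] that nefness of these bundles implies the Ext vanishing.

*Proof.* For $\tau\in\Sigma$ put
$$\Delta_\tau=\{y\in V:\langle y,u\rangle\le\lceil\langle\theta,u\rangle\rceil\text{ for }u\in R\cap\tau\},\qquad \Delta=\bigcap_\tau\Delta_\tau .$$
For $y\in V$, the weight-zero part of $\Gamma(U_\tau,L_\theta^{-1}\otimes L_y)$ is $k$ if $y\in\Delta_\tau$, and is $0$ otherwise. By hypothesis $L_\theta^{-1}\otimes L_y$ has no higher cohomology. Taking the Euler characteristic of its weight-zero Čech complex, for every $y$, gives
$$\mathbf 1_\Delta=\sum_{I\neq\emptyset}(-1)^{|I|-1}\mathbf 1_{\Delta_{\sigma_I}}.\tag{2}$$

We may assume that $\sigma$ is maximal. By smoothness, the required equalities define a point $m\in M$, and we must show that $m\in\Delta$. Let $v$ be the sum of the ray generators of $\sigma$, and let
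$$H=\{y:\langle y,v\rangle\ge\langle m,v\rangle\}.$$
Then $\Delta_\sigma\cap H=\{m\}$. If $\tau\ne\sigma$, then $v\notin\tau$, so some $w\in-\tau^\vee$ has $\langle w,v\rangle>0$. The ray $\theta+\mathbb R_{\ge0}w$ lies in $\Delta_\tau$ and meets $H$. Thus every $\Delta_\tau$ meets $H$.

Multiply (2) by $\mathbf 1_H$ and apply the Euler characteristic functional. The right side gives $\sum_{I\ne\emptyset}(-1)^{|I|-1}=1$. So $\Delta\cap H$ is nonempty. Since it is contained in $\{m\}$, we get $m\in\Delta$. ∎

## 3. Proof of (A)

The variety $Z$ is integral and contains $T^2$ as a dense open subset. We therefore regard $q^*L_\theta$ as a subsheaf of $k(Z)=k(X^2)$, where $q^*\chi^m=\chi^{(m,m)}$.

**Proposition 2.** *We have $R^ip_*q^*L_\theta=0$ for $i>0$, and $R^0p_*q^*L_\theta=L_\theta\boxtimes L_\theta$ as subsheaves of $k(X^2)$.*

The statement is analogous to the $\Theta$-transform lemma of [BB+] for birational maps. The use of convexity follows the standard proof of Demazure vanishing [CLS, §§9.1–9.2].

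*Proof.* Fix $\alpha,\beta\in\Sigma$. The open set $p^{-1}(U_\alpha\times U_\beta)$ is covered by the affine charts
$$Z_\tau=Z\cap(U_\alpha\times U_\beta\times U_\tau).$$
We compute the Čech complex of $q^*L_\theta$ for the cover $(Z_{\sigma_i})_i$, in a fixed weight $(a,b)\in M^2$. Put
$$K=(a-\alpha^\vee)\cap(b-\beta^\vee),\qquad B=\{v\in N_{\mathbb R}:\langle y-\theta,v\rangle<0\text{ for all }y\in K\}.$$
The set $B$ is convex, and by separation it is empty exactly when $\theta\in K$. We claim that
$$\begin{aligned}
\chi^{(a,b)}\in\Gamma(Z_\tau,q^*L_\theta)
&\iff K\cap(\theta+\tau^\vee)\cap M\neq\emptyset\\
&\iff K\cap(\theta+\tau^\vee)\neq\emptyset\\
&\iff B\cap\tau=\emptyset .
\end{aligned}\tag{3}$$

For the first equivalence, the definition of $Z$ as a closure says that $\mathcal O(Z_\tau)$ is the image of $\mathcal O(U_\alpha\times U_\beta\times U_\tau)$ in $k[M^2]$. So $\Gamma(Z_\tau,q^*L_\theta)$ is spanned by the characters $\chi^{(a'+m,\,b'+m)}$, for lattice points $a'\in\alpha^\vee$, $b'\in\beta^\vee$ and $m\in\theta+\tau^\vee$.

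For the second, let $y\in K\cap(\theta+\tau^\vee)$, and apply Lemma 1 to $y$ and $\tau$ to obtain $m\in M$. The polyhedron $K$ is defined by inequalities $\langle\,\cdot\,,u\rangle\le c$ with $u\in R$ and $c\in\mathbb Z$, so $m\in K$. The equalities in Lemma 1 give $m\in y+\tau^\vee\subset\theta+\tau^\vee$.

For the third, a vector in $B\cap\tau$ is negative on $K-\theta$ and nonnegative on $\tau^\vee$, so these two sets are disjoint. Conversely, suppose they are disjoint. If $K=\emptyset$, then $B=N_{\mathbb R}$. Otherwise choose $v$ with $\sup_{K-\theta}v<\inf_{\tau^\vee}v$. The infimum is finite, so $v\in\tau$ and the infimum is $0$. Hence $v\in B\cap\tau$. This proves (3).

By (3), the Čech complex in weight $(a,b)$ is the relative cochain complex of the full simplex on $\{1,\dots,n\}$ modulo the subcomplex $\{I:B\cap\sigma_I\ne\emptyset\}$. This subcomplex is the nerve of the cover $(B\cap\sigma_i)_i$ of $B$. If $\theta\notin K$, the nerve theorem shows that the Čech complex is acyclic. If $\theta\in K$, the nerve is empty, and the cohomology is $k\chi^{(a,b)}$ in degree $0$.

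Finally, $\theta\in K$ means that $a\in\theta+\alpha^\vee$ and $b\in\theta+\beta^\vee$. This is exactly the condition for $\chi^{(a,b)}$ to be a section of $L_\theta\boxtimes L_\theta$ on $U_\alpha\times U_\beta$. ∎

*Proof of (A).* The functor $\Phi$ preserves colimits. By hypothesis the $L^{-1}$, for $L\in P$, are compact generators of $\operatorname{QC}(X)$. The Ext vanishing says that $\Phi$ maps them fully faithfully to the compact generators $k[Q(L,-)]$. So $\Phi$ is an equivalence, by the usual tilting argument [Ke, §4.2].

The category $Q$ is equivalent to a finite category whose only endomorphisms are identities. The algebra of such a category is finite-dimensional and has finite global dimension. Hence, on compact objects, $\Phi$ restricts to $\operatorname{Perf}X\simeq\operatorname{Fun}(Q,\operatorname{Perf}k)$.

An arrow $m$ of $Q$ acts on both $p_*q^*L$ and $L\boxtimes L$ by multiplication by $\chi^{(m,m)}$. So Proposition 2 gives an isomorphism of functors $Q\to\operatorname{QC}(X^2)$. There are no higher coherences to check, because both functors take values in ordinary sheaves, which form a full subcategory with discrete mapping spaces.

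The projection formula for $q$ and for $p$, Proposition 2 and the Künneth formula now give
$$\begin{aligned}
\Phi(F\star G)(L)&\simeq R\Gamma\big(Z,\;p^*(F\boxtimes G)\otimes q^*L\big)\\
&\simeq R\Gamma\big(X^2,\;(F\boxtimes G)\otimes p_*q^*L\big)\\
&\simeq R\Gamma\big(X^2,\;(F\otimes L)\boxtimes(G\otimes L)\big)\\
&\simeq\Phi(F)(L)\otimes\Phi(G)(L),
\end{aligned}$$
naturally in $F$, $G$ and $L\in Q$. Transport the objectwise symmetric monoidal structure along the equivalence $\Phi$. The display identifies its binary product with $\star$. The structure restricts to $\operatorname{Perf}X$, since $\operatorname{Fun}(Q,\operatorname{Perf}k)$ contains the unit and is closed under $\otimes$. ∎

## 4. Proof of (B)

Give a poset $A$ the topology whose open sets are the upward closed subsets. Then $\operatorname{Sh}(A)=\operatorname{Fun}(A,D(k))$, and stalks are values.

**Lemma 3.** *Let $A$ be a poset in which every $A_{\ge a}$ is finite. Let $f:V\to A$ be a continuous map whose fibres are unions of open simplices of a locally finite triangulation. Suppose that $f^{-1}[a,b]$ is contractible for all $a\le b$. Then $f^*$ is a symmetric monoidal equivalence from $\operatorname{Fun}(A,D(k))$ onto the category of sheaves on $V$ that are locally constant on the fibres of $f$.*

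*Proof.* Call such sheaves constructible. Pullback is symmetric monoidal, and its right adjoint is
$$(f_*\mathcal F)(a)=R\Gamma(W_a,\mathcal F),\qquad W_a=f^{-1}(A_{\ge a}).$$
It suffices to prove that, for every constructible $\mathcal F$ on $W_a$ and every $y\in f^{-1}(a)$, the map
$$R\Gamma(W_a,\mathcal F)\to\mathcal F_y\tag{4}$$
is an isomorphism. Indeed, (4) is the stalk of the counit at $y$. For $\mathcal F=f^*F$ it is also left inverse to the unit at $a$, and each fibre of $f$ is nonempty.

Unions of open simplices are locally contractible. So on each $f^{-1}[a,b]$, locally constant sheaves are constant, and the constant sheaf with value $E\in D(k)$ has cohomology $E$. In particular (4) holds for the constant sheaf $E_{[a,b]}$ on the closed subset $f^{-1}[a,b]\subset W_a$.

In general, let $\mathcal F$ vanish outside $f^{-1}(J)$, where $J\subset A_{\ge a}$ is downward closed. We use induction on $|J|$, the case $J=\emptyset$ being trivial. Choose $b\in J$ maximal. The fibre $f^{-1}(b)$ is open in $f^{-1}(J)$, and $\mathcal F$ is constant on it, say with value $E$. The extension by zero of this constant sheaf maps to both $\mathcal F$ and $E_{[a,b]}$. Both cones are constructible and vanish outside $f^{-1}(J\setminus\{b\})$, so they satisfy (4) by induction. Since $E_{[a,b]}$ satisfies (4), so does the extension by zero, and hence so does $\mathcal F$. ∎

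*Proof of (B).* We check the hypotheses of Lemma 3 for $s:V\to P^{\rm op}$ and $s^\dagger:V\to P$.

Since $R$ positively spans $N_{\mathbb R}$, the sets $\{\theta:L_\theta\subset L\}$ and $\{\theta:L_\theta\supset L\}$ are bounded. So each $L\in P$ is comparable to only finitely many elements.

If $e\le e'$, then $L_{e'}\subset L_e$, because the ceiling function is lower semicontinuous. The chain of cells of any point near $y$ contains the chain of $y$. Hence $s$ and $s^\dagger$ are continuous.

Let $J$ be the interval of $P$ between $\mathcal O(-\sum b_uD_u)$ and $\mathcal O(-\sum a_uD_u)$, where $a_u\le b_u$. Then
$$C=s^{-1}(J)=\{y:a_u-1<\langle y,u\rangle\le b_u\text{ for all }u\in R\}$$
is nonempty and convex, hence contractible.

Now $C$ is the union of the open simplices $e_0<\dots<e_r$ with $e_r\subset C$, and $(s^\dagger)^{-1}(J)$ is the union of those with $e_0\subset C$. Both sets deformation retract onto the subcomplex spanned by the barycentres of the cells in $C$: shrink all other barycentric coordinates linearly to zero and renormalize. So $(s^\dagger)^{-1}(J)$ is contractible too.

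Lemma 3 gives symmetric monoidal equivalences
$$\operatorname{Fun}(P,D(k))\simeq\operatorname{Sh}_{S^\dagger}(V),\qquad \operatorname{Fun}(P^{\rm op},D(k))\simeq\operatorname{Sh}_S(V).$$
They are pullbacks along $M$-equivariant maps, so we may pass to $M$-equivariant objects, that is, to homotopy fixed points. Equivariant sheaves on $V$ are sheaves on $\mathbb T$. Equivariant functors on $P$ and $P^{\rm op}$ are functors on the action categories $Q$ and $Q^{\rm op}$. This proves (B).

The last equivalence in (1) follows from objectwise duality, which is a symmetric monoidal equivalence
$$\operatorname{Fun}(Q,\operatorname{Perf}k)\simeq\operatorname{Fun}(Q^{\rm op},\operatorname{Perf}k)^{\rm op}.$$
This completes the proof of the Theorem. ∎

## 5. Comparison with the formulation in [IN]

This section is not needed for the Theorem. It justifies the notation $\operatorname{Sh}_\Lambda$ and shows that the correction of variance is necessary.

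### Singular support

Let
$$\Lambda=\bigcup_{\tau\in\Sigma}(M+\tau^\perp)\times(-\tau)\subset T^*V$$
be the Lagrangian of [FLTZ]. Ito and Nolan quote from [Bo, FH] the identification of $\operatorname{Sh}_\Lambda$ with sheaves constructible for Bondal's stratification. It too follows from Lemma 1. Signs are immaterial here: the map $y\mapsto-y$ preserves tensor products, exchanges $\Lambda$ with $-\Lambda$, and exchanges our ceilings with the floors used in [IN].

**Proposition 4.** *A bounded complex $\mathcal F$ on $V$ is locally constant on the strata of $S$ if and only if $SS(\mathcal F)\subset\Lambda$. Hence $\operatorname{Sh}^{\rm perf}_S(\mathbb T)=\operatorname{Sh}^{\rm perf}_\Lambda(\mathbb T)$.*

*Proof.* Suppose $\mathcal F$ is locally constant on the strata. By the induction in Lemma 3, it is locally built by finitely many cones from constant sheaves on the polytopes $\Delta$ in the proof of Lemma 1. The singular support of such a sheaf consists of pairs $(y,-v)$ where $y$ maximizes $v$ on $\Delta$ [KS, Proposition 5.3.1].

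Let $\tau$ be the cone containing $v$ in its relative interior, and take $m\in\Delta$ from Lemma 1 for $\tau$. Then $y-m$ is nonpositive on $\tau$ and nonnegative on $v$. Hence $y\in m+\tau^\perp$, and $(y,-v)\in\Lambda$.

Conversely, suppose $SS(\mathcal F)\subset\Lambda$. Since $\Lambda$ lies in the union of the conormal bundles of the cells, $\mathcal F$ is constant on each cell [KS, Proposition 8.4.1]. It remains to show that the generization map $\mathcal F_y\to\mathcal F_{y+tw}$ is invertible whenever $y+tw$ lies in the stratum of $y$ for small $t>0$.

That condition means $\langle w,u\rangle\le0$ for every $u\in R$ with $\langle y,u\rangle\in\mathbb Z$. It implies that every covector of $\Lambda$ based near $y$ is nonnegative on $w$. By [KS, Corollary 6.4.4], the singular support at $t=0$ of the restriction of $\mathcal F$ to the line $y+tw$ consists of limits of restrictions of such covectors. So it omits $-dt$, and the generization map is invertible. ∎

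### Variance

**Proposition 5.** *There is a symmetric monoidal equivalence $(\operatorname{Perf}X,\star)\simeq(\operatorname{Sh}^{\rm perf}_S(\mathbb T),\otimes)$ if and only if $Q\simeq Q^{\rm op}$. This holds for $\mathbb P^d$. It fails for the complex del Pezzo surface of degree six, which is of Bondal–Ruan type.*

*Proof.* The Theorem gives the "if" direction. For the converse, let $\mathcal C$ be a skeleton of $Q$ or $Q^{\rm op}$. By the Theorem, it suffices to recover $\mathcal C$ from the monoidal category $\operatorname{Fun}(\mathcal C,\operatorname{Perf}k)$.

Call $E$ idempotent if $E\otimes E\simeq E$. Each value of an idempotent is $0$ or $k$. So the simple representations $k_c$, for $c\in\mathcal C$, are exactly the nonzero idempotents $E$ such that $E\otimes E'$ is $0$ or $E$ for every idempotent $E'$.

The extension closure of the $k_c$ is the category of ordinary finite-dimensional representations. On it we recover the evaluation functors as $\operatorname{ev}_c(F)=\operatorname{Hom}(k_c,F\otimes k_c)$, with their tensor structure
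$$\operatorname{ev}_c(F)\otimes\operatorname{ev}_c(G)\to\operatorname{ev}_c(F\otimes G),\qquad x\otimes x'\mapsto(1_F\otimes x')\circ x.$$

By Yoneda's lemma, a natural transformation $\operatorname{ev}_c\to\operatorname{ev}_{c'}$ is a linear combination $\sum\lambda_g\,g$ of arrows $g:c\to c'$. Testing on $F=G=k[\mathcal C(c,-)]$ shows that it respects tensor products exactly when
$$\sum_g\lambda_g\,g\otimes g=\sum_{g,h}\lambda_g\lambda_h\,g\otimes h.$$
The nonzero solutions are the arrows themselves. This recovers $\mathcal C$.

For $\mathbb P^d$, the category $Q$ is the Beilinson quiver with its commutation relations, which is equivalent to its opposite.

The del Pezzo surface of degree six has $R=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. Its collection $\Theta$ is full and strong exceptional; see [Bo] and [Ue, §6]. Since $R=-R$, the strata of $S$ are the cells themselves, and $L_{e'}\subset L_e$ holds exactly when $e\le e'$. Modulo $M$ there are two triangles, three edges and one vertex, and the arrows of $Q$ go from a cell to its faces. Thus $Q$ has two sources and one sink up to isomorphism, so $Q\not\simeq Q^{\rm op}$. ∎
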